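\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title[Algebras of Functions and a Distance Formula]{A Distance Formula for Operator Algebras of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mittal and Paulsen that the
bounded analytic functions on a quantized domain form a local,
weak*-residually finite dimensional, dual operator algebra, equal to
the bounded pointwise completion of the algebra of the presentation.
Everything is deduced from one distance formula, which is proved by
separating two convex sets. The argument needs no abstract
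characterization of operator algebras, no Schur ideals and no
reproducing kernels. It also shows that, for every presentation, the
norm can be computed on commuting diagonalizable matrices.
\end{abstract}

\maketitle

\section{Introduction}

An algebra of operators on a Hilbert space $\cl H$ carries a norm on
each of its matrix spaces, since an $m \times n$ matrix of operators
maps $\cl H^n$ to $\cl H^m.$ Many algebras of analytic functions
acquire such norms when commuting operators, subject to some
inequalities, are substituted for the variables. Commuting contractions
give the Schur-Agler algebra, and commuting row contractions give the
multipliers of the Drury-Arveson space. Mittal and Paulsen
\cite[Theorem~4.10]{MP} described the structure of the algebra that
arises from an arbitrary separating family of analytic matrix
inequalities.

The purpose of this note is to prove their theorem, which is
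Theorem~\ref{mainthm} below, in a more direct way. The proof in
\cite{MP} represents the quotients by finite sets of points using the
Blecher-Ruan-Sinclair theorem \cite{BRS}, obtains a predual from a
vector-valued reproducing kernel, and obtains finite dimensional
representations from the Schur ideals of \cite{Pa}. We replace all
three steps by Lemma~\ref{distance}, which solves an interpolation
problem and produces a matrix representation at the same time. Beyond
elementary analysis, we use only the Hahn-Banach theorem and the basic
properties of the Taylor functional calculus, which already appears in
the statement.

The idea behind the lemma is an old one. Cole represented quotients of
uniform algebras by forming a Hilbert space from a measure and dividing
out the ideal, see \cite{BD}. Amar \cite{Am} gave a scalar-level version
for commutative algebras of operators, and Cole, Lewis and Wermer
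\cite{CLW} applied the method to Pick interpolation. Rieffel \cite{Ri}
used the Hahn-Banach theorem to represent quotients of operator spaces
concretely. Our lemma is a matrix version of Cole's construction. It
should also be compared with the theorem of Clou\^atre and Ramsey
\cite[Theorem~3.5]{CR} that finite dimensional operator algebras are
residually finite dimensional, whose proof also starts from a state.
What we add is a direct proof of the matrix formula, and the
observation that the whole theorem can be read off from it.

We begin with the terminology, which is that of \cite{MP}. Homomorphisms
are unital, and are applied to matrices entry by entry.

\begin{defn}
An {\bf operator algebra of functions} on a nonempty set $X$ is an
algebra $\cl A$ of complex functions on $X,$ containing the constants and
separating points, with matrix norms induced by an injective
homomorphism $\cl A \to B(\cl H),$ such that $\|p(x)\| \le \|p\|$ for all
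$x \in X$ and $p \in M_n(\cl A).$ It is {\bf local} if for all $n$ and
$p \in M_n(\cl A),$
\[ \|p\| = \sup_Y \, \inf \{ \|q\| : q \in M_n(\cl A),\ q = p \text{ on } Y \}, \]
where $Y$ runs through the finite subsets of $X.$
\end{defn}

In \cite{MP} the norms are described by the axioms of \cite{BRS}. This
is equivalent, but the algebras in the main theorem come with a
representation, so the equivalence will not be needed there.

\begin{defn}
For $f: X \to M_n,$ let $\|f\|_L \in [0,\infty]$ be the infimum of the
numbers $C$ for which $f$ is the pointwise limit of a net $p_{\lambda} \in
M_n(\cl A)$ with $\|p_{\lambda}\| \le C.$ The {\bf BPW completion}
$\tilde{\cl A}$ is the set of scalar functions $f$ with $\|f\|_L <
\infty,$ equipped with the matrix norms $\|\cdot\|_L.$
\end{defn}

\begin{defn}
A {\bf dual operator algebra} is an algebra that is identified,
completely isometrically, with a weak*-closed subalgebra of some $B(\cl
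H).$ It is {\bf weak*-RFD} if the norm of each matrix over it is the
supremum of the norms of its images under weak*-continuous, completely
contractive homomorphisms into the algebras $M_d,$ $d \ge 1.$
\end{defn}

\section{Interpolation on Finite Sets}

In this section we prove the distance formula. Let $\cl A$ be an
operator algebra of functions on $X,$ and let $Y \subseteq X$ be finite
and nonempty. Since $\cl A$ contains the constants and separates
points, every function on $Y$ is the restriction of an element of $\cl
A.$

\begin{defn}
We let $\cl D_Y$ denote the set of homomorphisms $\rho$ from the algebra
of all functions on $X$ into some $M_d,$ $d \ge 1,$ such that $\rho(f)$
depends only on $f|_Y$ and $\rho$ is completely contractive on $\cl A.$
The elements of $\cl D = \bigcup_Y \cl D_Y$ are called {\bf
diagonalizable representations.}
\end{defn}

Each evaluation $\pi_x(f) = f(x)$ is in $\cl D.$ For $\rho \in \cl D_Y,$
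let $E^{\rho}_x$ be the image of the indicator function of $\{x\}.$
These idempotents annihilate one another, vanish for $x \notin Y,$ and
add up to the identity. For $f: X \to M_n$ we have
\begin{equation}\label{sum}
\rho(f) = \sum_{y \in Y} f(y) \otimes E^{\rho}_y.
\end{equation}

\begin{lemma}\label{distance}
For every $g: X \to M_n,$
\[ \inf \{ \|p\| : p \in M_n(\cl A),\ p = g \text{ on } Y \}
 = \max_{\rho \in \cl D_Y} \|\rho(g)\|, \]
and the maximum is attained in dimension at most $n|Y|.$
\end{lemma}

\begin{proof}
Let $P$ be the set of interpolants on the left and let $\delta$ be the
infimum. We have $\|\rho(g)\| = \|\rho(p)\| \le \|p\|$ for $\rho \in \cl
D_Y$ and $p \in P.$ So we may assume that $\delta > 0,$ and we must find
$\rho$ with $\|\rho(g)\| \ge \delta.$ Regard $\cl A$ as a subalgebra of
$B(\cl H).$

We first find a state $\omega$ on $B(\cl H^n)$ such that
\begin{equation}\label{state}
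\omega(p^*p) \ge \delta^2 \quad \text{for all } p \in P.
\end{equation}
If $p = \sum t_i p_i$ is a convex combination of elements of $P,$ then $p
\in P$ and
\[ \sum t_i\, p_i^*p_i = p^*p + \sum t_i\, (p_i - p)^*(p_i - p) \ge p^*p. \]
Thus the convex hull of $\{p^*p : p \in P\}$ consists of positive
operators of norm at least $\delta^2.$ It is therefore disjoint from the
open convex set $U$ of self-adjoint operators with spectrum in $(-\infty,
\delta^2).$ By the Hahn-Banach theorem, there is a nonzero real-linear
functional $\omega$ on the self-adjoint operators with $\omega(b) \le
\omega(p^*p)$ for $b \in U$ and $p \in P.$ Since $\omega$ is bounded above
on the cone of negative operators, it is positive. We may then scale it
so that $\omega(I) = 1$ and extend it to a state. Taking $b = tI$ with $t
< \delta^2$ gives \eqref{state}.

Now give the rows $M_{1,n}(\cl A)$ the semi-inner product $\langle r,s
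\rangle = \omega(s^*r),$ and pass to the associated Hilbert space. Let
$\cl K$ be the orthogonal complement of the rows that vanish on $Y,$ and
let $[r]$ be the projection of $r$ onto $\cl K.$ The vectors $[r]$ are
dense in $\cl K$ and depend only on $r|_Y.$ Hence they fill $\cl K,$ and
$\dim \cl K \le n|Y|.$ For $q \in M_{m,n}(\cl A)$ with rows $q_i,$ put
$[q] = ([q_1], \ldots, [q_m]) \in \cl K^m.$ Since $\|[q_i]\|$ is the
distance from $q_i$ to the rows that vanish on $Y,$ and $s^*s = \sum
s_i^*s_i$ for any matrix $s$ with rows $s_i,$
\begin{equation}\label{quotient}
\|[q]\|^2 = \inf \{ \omega(s^*s) : s \in M_{m,n}(\cl A),\ s = q \text{ on } Y \}.
\end{equation}

Let $a \in M_m(\cl A).$ If $s = q$ on $Y,$ then $as = aq$ on $Y,$ while
$(as)^*(as) \le \|a\|^2 s^*s.$ So \eqref{quotient} gives
\[ \|[aq]\| \le \|a\| \, \|[q]\|. \]
For $m=1$ this shows that $\rho(a)[r] = [ar]$ is a well-defined
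homomorphism $\cl A \to B(\cl K).$ For general $m$ it shows that $\rho$ is
completely contractive. As $\rho(a)$ depends only on $a|_Y,$ we can extend
$\rho$ to all functions on $X$ by interpolating them on $Y.$

Finally, if $p \in P,$ then $\rho(g)[I_n] = [p].$ By \eqref{state} and
\eqref{quotient}, $\|[I_n]\| \le 1$ and $\|[p]\| \ge \delta.$ Thus $\cl K
\ne 0,$ $\rho \in \cl D_Y$ and $\|\rho(g)\| \ge \delta.$
\end{proof}

\section{The Structure of BPW Completions}

We next use the lemma to embed $\tilde{\cl A}$ in a product of matrix
algebras. Write $d(\rho)$ for the dimension of $\rho \in \cl D.$

\begin{thm}\label{structure}
Let $\cl A$ be an operator algebra of functions on $X.$ Then for every $f:
X \to M_n,$
\begin{equation}\label{norm}
\|f\|_L = \sup_{\rho \in \cl D} \|\rho(f)\|.
\end{equation}
Moreover, $\tilde{\cl A}$ is a local, weak*-RFD, dual operator algebra of
functions on $X.$
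\end{thm}

\begin{proof}
If $p_{\lambda} \to f$ pointwise and $\|p_{\lambda}\| \le C,$ then
$\rho(p_{\lambda}) \to \rho(f)$ by \eqref{sum}, and so $\|\rho(f)\| \le C.$
Conversely, if the supremum is less than $C,$ then for each $Y$
Lemma~\ref{distance} gives $p_Y \in M_n(\cl A)$ with $p_Y = f$ on $Y$ and
$\|p_Y\| < C.$ Directed by inclusion, the net $(p_Y)$ converges pointwise
to $f.$ This proves \eqref{norm}.

It follows that $\tilde{\cl A}$ is an algebra containing $\cl A,$ that
$\|f\|_L < \infty$ exactly when the entries of $f$ are in $\tilde{\cl A},$
and that
\[ \Phi: \tilde{\cl A} \to \prod_{\rho \in \cl D} M_{d(\rho)}, \qquad
 \Phi(f) = (\rho(f))_{\rho}, \]
is a completely isometric homomorphism into a von Neumann algebra. Since
the $\pi_x$ are among the coordinates, $\tilde{\cl A}$ is an operator
algebra of functions.

An element $(b_{\rho})$ of the product is in the range of $\Phi$ if and
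only if
\[ b_{\rho} = \sum_x b_{\pi_x} E^{\rho}_x \quad \text{for all } \rho \in \cl D, \]
for then it is the image of the function $x \mapsto b_{\pi_x}.$ Each of
these linear equations involves finitely many coordinates, and the
coordinates are weak*-continuous. Hence the range is weak*-closed, and
$\tilde{\cl A}$ is a dual operator algebra. The coordinates $\rho$ compute
the norm, so it is weak*-RFD.

Lastly, if $\rho \in \cl D_Y$ and $h \in M_n(\tilde{\cl A})$ agrees with $f$
on $Y,$ then $\|\rho(f)\| = \|\rho(h)\| \le \|h\|_L.$ Take the infimum over
$h$ and then the supremum over $Y$ and $\rho.$ By \eqref{norm}, this
gives the nontrivial inequality in the definition of a local algebra.
\end{proof}

\begin{remark}
A bounded net in the product converges weak* exactly when it converges
in each coordinate. By \eqref{sum}, weak*-convergence of bounded nets in
$\tilde{\cl A}$ is therefore pointwise convergence, as it is for the
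topology used in \cite{MP}. Formulas \eqref{sum} and \eqref{norm} also show that
$\tilde{\cl A}$ is closed under bounded pointwise limits.
\end{remark}

\section{Analytic Functions on Quantized Domains}

We can now turn to the main theorem. All that remains is to recognize
diagonalizable representations as tuples of matrices.

\begin{defn}
Let $G \subseteq \bb C^N$ be a nonempty open set. An {\bf analytic
presentation} of $G$ is a family $\cl R = \{F_k : k \in I\}$ of analytic
functions $F_k: G \to M_{m_k,n_k}$ with $\|F_k(z)\| < 1$ on $G.$ The {\bf
algebra of the presentation} is the unital algebra $\cl A$ generated by
the entries of the $F_k,$ and $\cl R$ is {\bf separating} if $\cl A$
separates the points of $G.$ A homomorphism $\pi: \cl A \to B(\cl H)$ is
{\bf admissible} if $\|\pi(F_k)\| \le 1$ for all $k.$ For a matrix $p$
over $\cl A,$ we let $\|p\|_u$ be the supremum of $\|\pi(p)\|$ over all
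admissible $\pi.$
\end{defn}

In \cite{MP} it is also required that the inequalities $\|F_k(z)\| < 1$
define $G,$ but we will not use this. The index set $I$ is arbitrary.

Admissible homomorphisms send the generators to contractions, so $\|p\|_u
< \infty.$ Point evaluations are admissible, so $\|p(z)\| \le \|p\|_u.$
For each matrix $p$ and each $j \ge 1,$ choose an admissible $\pi$ with
$\|\pi(p)\| > \|p\|_u - 1/j.$ The direct sum of these homomorphisms is
admissible and induces the norms $\|\cdot\|_u.$ Thus, when $\cl R$ is
separating, $(\cl A, \|\cdot\|_u)$ is an operator algebra of functions on
$G.$

Let $T = (T_1, \ldots, T_N)$ be a commuting tuple on a Hilbert space $\cl
H$ whose Taylor spectrum $\sigma(T)$ lies in $G.$ We need two standard
facts about the functional calculus, see \cite{Ta} and \cite{Mu}.
\begin{itemize}
\item[(a)] The map $f \mapsto f(T)$ is a homomorphism from the algebra
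$Hol(G)$ of analytic functions to $B(\cl H).$ It is continuous from
uniform convergence on compact sets to the norm topology.
\item[(b)] If $y \in G$ and $T_j \xi = y_j \xi$ for all $j,$ then $f(T)\xi =
f(y)\xi.$
\end{itemize}
We also recall that the Taylor spectrum of a commuting tuple of matrices
is its set of joint eigenvalues.

\begin{defn}
The {\bf quantized domain} $\cl Q(G)$ consists of the commuting tuples
$T,$ on all Hilbert spaces, with $\sigma(T) \subseteq G$ and $\|F_k(T)\|
\le 1$ for all $k.$ For $f \in M_n(Hol(G))$ we put $\|f\|_{\cl R} = \sup_{T
\in \cl Q(G)} \|f(T)\|.$ The algebra $H^{\infty}_{\cl R}(G)$ is the set of
$f \in Hol(G)$ with $\|f\|_{\cl R} < \infty,$ equipped with these matrix
norms.
\end{defn}

\begin{thm}[Mittal-Paulsen]\label{mainthm}
Let $\cl R$ be a separating analytic presentation of $G,$ with algebra
$\cl A.$ Then
\begin{itemize}
\item[(i)] $\tilde{\cl A} = H^{\infty}_{\cl R}(G),$ with equality of all
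matrix norms,
\item[(ii)] $H^{\infty}_{\cl R}(G)$ is a dual operator algebra that is local
and weak*-RFD.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $p_{\lambda} \in M_n(\cl A),$ $\|p_{\lambda}\|_u \le C$ and
$p_{\lambda} \to f$ pointwise. The net is uniformly bounded on $G,$ hence
equicontinuous by the Cauchy estimates. So it converges uniformly on
compact sets, and $f$ is analytic. For $T \in \cl Q(G)$ the homomorphism
$p \mapsto p(T)$ is admissible, and (a) gives $\|f(T)\| = \lim
\|p_{\lambda}(T)\| \le C.$ Thus $\tilde{\cl A} \subseteq H^{\infty}_{\cl
R}(G)$ and $\|f\|_{\cl R} \le \|f\|_L.$

Conversely, given $\rho \in \cl D_Y,$ apply it to the coordinate functions
and set $T_{\rho} = (\rho(z_1), \ldots, \rho(z_N)).$ The ranges of the
$E^{\rho}_y$ span the space, and $T_{\rho}$ acts on the range of
$E^{\rho}_y$ as the scalar tuple $y.$ Hence $\sigma(T_{\rho}) \subseteq Y,$
and $f(T_{\rho}) = \rho(f)$ for all $f \in M_n(Hol(G))$ by (b). In
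particular $\|F_k(T_{\rho})\| = \|\rho(F_k)\| \le \|F_k\|_u \le 1,$ so that
$T_{\rho} \in \cl Q(G).$ Now \eqref{norm} gives
\begin{equation}\label{matrices}
\|f\|_L = \sup_{\rho \in \cl D} \|f(T_{\rho})\| \le \|f\|_{\cl R}.
\end{equation}
This proves (i), and (ii) follows from Theorem~\ref{structure}.
\end{proof}

\section{Examples and Applications}

We close with some consequences of the proof. Mittal and Paulsen ask in
\cite[Remark~4.11]{MP} whether $\|\cdot\|_{\cl R}$ can always be computed
on matrices.

\begin{cor}\label{matrixcor}
Let $\cl R$ be a separating analytic presentation of $G.$
\begin{itemize}
\item[(i)] For $f \in M_n(H^{\infty}_{\cl R}(G)),$ the norm $\|f\|_{\cl R}$ is
the supremum of $\|f(T)\|$ over the jointly diagonalizable tuples of
matrices in $\cl Q(G).$
\item[(ii)] For $Y \subseteq G$ finite and nonempty and $g: Y \to M_n,$ the
infimum of $\|f\|_{\cl R}$ over the extensions $f \in M_n(H^{\infty}_{\cl
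R}(G))$ of $g$ is the maximum of $\|g(T)\|$ over such tuples with
spectrum in $Y$ and size at most $n|Y|.$ Here $g(T)$ acts as $g(y)$ on
the joint eigenspace for $y.$
\end{itemize}
\end{cor}

\begin{proof}
Part (i) holds because \eqref{matrices} is an equality. In (ii), every
extension satisfies $\|g(T)\| = \|f(T)\| \le \|f\|_{\cl R}.$ Since
$\|p\|_{\cl R} \le \|p\|_u$ on $M_n(\cl A),$ the tuple $T_{\rho}$ supplied by
Lemma~\ref{distance} gives the reverse inequality.
\end{proof}

For scalar $f$ and finitely many scalar polynomials $F_k,$ part (i) is
due to Agler, McCarthy and Young \cite[Theorem~6.1]{AMY}, who use the
realization theory of \cite{AT} and \cite{BB}. Hartz and Wang \cite{HW}
give a short proof on the polydisk, where they also describe a predual.

\begin{ex}
As in \cite{MP}, present the disk $\bb D$ by the infinite family
$F_{\theta}(z) = z/(z - 2e^{i\theta}).$ Then $\cl Q(\bb D)$ consists of the
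operators with spectrum in $\bb D$ and numerical radius at most one. By
Corollary~\ref{matrixcor}, a scalar interpolation problem at $t$ points
for this algebra is decided by diagonalizable matrices of size at most
$t$ and numerical radius at most one.
\end{ex}

The multiplier representation \cite[Theorem~2.4]{MP}, which is an
ingredient of the original proof, can be recovered from ours.

\begin{cor}
If $\cl A$ is an operator algebra of functions on $X,$ then $\tilde{\cl A}$
is, completely isometrically, the algebra of scalar multipliers of a
vector-valued reproducing kernel Hilbert space on $X.$
\end{cor}

\begin{proof}
Let $\cl L = \bigoplus_{\rho \in \cl D} \bb C^{d(\rho)}$ and $c_{\rho} =
1/\max_x \|E^{\rho}_x\|.$ To $h = (h_{\rho}) \in \cl L$ associate the $\cl
L$-valued function $\hat h(x) = (c_{\rho} E^{\rho}_x h_{\rho})_{\rho}.$ We
have $\|\hat h(x)\| \le \|h\|,$ and $\hat h$ determines $h$ because $\sum_x
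E^{\rho}_x = I.$ So the functions $\hat h,$ normed by $\|h\|,$ form a
reproducing kernel Hilbert space. Since $f(x)E^{\rho}_x = E^{\rho}_x
\rho(f),$ we have $f \hat h = \hat k$ if and only if $k_{\rho} =
\rho(f)h_{\rho}$ for all $\rho.$ Thus $f$ is a multiplier exactly when
$\bigoplus_{\rho} \rho(f)$ maps $\cl L$ into itself. By the closed graph
theorem and \eqref{norm}, this means that $f \in \tilde{\cl A},$ and
multiplication by $f$ is then $\Phi(f).$
\end{proof}

\begin{remark}
The separation hypothesis can be dropped from Theorem~\ref{mainthm}, if
we regard the algebras as functions on the set $X$ obtained by
identifying the points of $G$ that $\cl A$ does not separate. Suppose
that $x \ne y$ are two such points, and let
\[ E = \begin{pmatrix} 1 & t \\ 0 & 0 \end{pmatrix}, \qquad
 T_j = x_j E + y_j (I - E). \]
Then $F_k(T) = F_k(x) \otimes I,$ so $T \in \cl Q(G)$ for every $t.$ As
$f(T) = f(y)I + (f(x) - f(y))E,$ letting $t \to \infty$ shows that $f(x) =
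f(y)$ for all $f \in H^{\infty}_{\cl R}(G).$ The proof now goes through on
$X,$ with $T_{\rho}$ defined using one representative in $G$ of each point
of $Y.$
\end{remark}

Our last remark compares the argument with the shortest one that we can
assemble from the literature.

\begin{remark}
The Schur ideals in \cite{MP} can be avoided by using
\cite[Theorem~3.5]{CR}, and Lemma~\ref{distance} itself follows by applying that
theorem to the quotient of $\cl A$ by the functions vanishing on $Y.$ To
do so, however, one must first represent the quotient completely
isometrically by \cite{BRS}, and then apply the GNS construction to this
representation. In the proof above, a single state chosen before passing
to the quotient does the work of both. Formula \eqref{norm} then makes it
unnecessary to verify the operator algebra axioms for $\tilde{\cl A},$ to
construct a kernel, or to invoke the Krein-Smulian theorem. We have not
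discussed the factorization theorems of \cite{MP}, on which
Theorem~\ref{mainthm} does not depend.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMY} J.~Agler, J.~E.~McCarthy and N.~J.~Young, {\em On the
representation of holomorphic functions on polyhedra,} Michigan Math.\ J.\
62 (2013); arXiv:1111.0661.

\bibitem{Am} E.~Amar, {\em M\'ethodes hilbertiennes et interpolation dans le
spectre d'une alg\`ebre de Banach,} Analyse Harmonique d'Orsay, 1975.

\bibitem{AT} C.-G.~Ambrozie and D.~Timotin, {\em A von Neumann type
inequality for certain domains in $\bb C^n$,} Proc.\ Amer.\ Math.\ Soc.\ 131
(2003), 859--869.

\bibitem{BB} J.~A.~Ball and V.~Bolotnikov, {\em Realization and
interpolation for Schur-Agler-class functions on domains with matrix
polynomial defining function in $\bb C^n$,} J.\ Funct.\ Anal.\ 213 (2004),
45--87.

\bibitem{BRS} D.~P.~Blecher, Z.-J.~Ruan and A.~M.~Sinclair, {\em A
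characterization of operator algebras,} J.\ Funct.\ Anal.\ 89 (1990),
188--201.

\bibitem{BD} F.~F.~Bonsall and J.~Duncan, {\em Complete Normed Algebras,}
Springer, 1973.

\bibitem{CR} R.~Clou\^atre and C.~Ramsey, {\em Residually finite-dimensional
operator algebras,} J.\ Funct.\ Anal.\ 277 (2019); arXiv:1806.00038.

\bibitem{CLW} B.~Cole, K.~Lewis and J.~Wermer, {\em Pick conditions on a
uniform algebra and von Neumann inequalities,} J.\ Funct.\ Anal.\ 107
(1992), 235--254.

\bibitem{HW} M.~Hartz and Y.~Wang, {\em On the Schur-Agler norm,}
arXiv:2602.14047.

\bibitem{MP} M.~Mittal and V.~I.~Paulsen, {\em Operator algebras of
functions,} J.\ Funct.\ Anal.\ 258 (2010), 3195--3225. Numbered statements
are cited from arXiv:0907.5184 (July 2009).

\bibitem{Mu} V.~M\"uller, {\em Spectral Theory of Linear Operators and
Spectral Systems in Banach Algebras,} 2nd ed., Birkh\"auser, 2007.

\bibitem{Pa} V.~I.~Paulsen, {\em Operator algebras of idempotents,} J.\
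Funct.\ Anal.\ 181 (2001), 209--226.

\bibitem{Ri} M.~A.~Rieffel, {\em Concrete realizations of quotients of
operator spaces,} arXiv:1101.3012.

\bibitem{Ta} J.~L.~Taylor, {\em The analytic-functional calculus for several
commuting operators,} Acta Math.\ 125 (1970), 1--38.

\end{thebibliography}

\end{document}
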